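\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{Lem}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Obs}{Observation}
\newcommand{\lca}{\operatorname{lca}}
\newcommand{\sort}{\operatorname{sort}}
\newcommand{\pred}{\operatorname{pred}}
\newcommand{\lev}{\operatorname{level}}
\newcommand{\Patrascu}{P\u{a}tra\c{s}cu}

\title{Connectivity Oracles for Minor-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borradaile, Pettie, and Wulff-Nilsen showed that, after linear preprocessing of a planar graph, any $d$ vertex and edge failures can be processed in $O(\sort(d,n))$ time so that connectivity queries take $O(\pred(d,n))$ time. These are the costs of sorting and of predecessor search on $d$ integers from $[n]$. We obtain the same bounds for \emph{every} proper minor-closed class. The construction uses neither embeddings nor the graph minor structure theorem. It also gives optimal $O(\log n)$-bit connectivity labels that tolerate any number of failures.

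For graphs that exclude only a topological minor, we reduce $d$ vertex failures to $O(d)$ edge failures. This gives linear space, $\tilde O(d)$ update time, and optimal $O(\log\log n)$ query time. The reduction rests on an analogue of Barnette's theorem for these graphs. Some such restriction is necessary: already on 1-planar graphs, $\tilde O(d)$ update time forces $\Omega(\log n/\log\log n)$ query time.
\end{abstract}

\section{Introduction}

A network is usually built once and then used for a long time, and at any moment a few of its nodes and links are out of service. The \emph{$d$-failure model} describes this situation. An undirected $n$-vertex graph $G$ is preprocessed. A set $F$ of $d$ vertices and edges then fails, and the data structure is updated. Finally, queries ask whether two given vertices are connected in $G\setminus F$. Failed vertices are the hard case, because the update cannot afford to look at their incident edges.

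Borradaile, Pettie, and Wulff-Nilsen~\cite{BPW} showed that in planar graphs the update costs no more than sorting and a query no more than predecessor search. Their oracle needs planar duality, and it needs Barnette's theorem~\cite{Barnette} that triconnected planar graphs have spanning trees of maximum degree three. Both tools are lost just outside the planar case. For instance, $K_{3,n}$ is triconnected and has no $K_5$ minor, but each of its spanning trees has a vertex of degree $\Omega(n)$. We show that the bounds hold nevertheless.

\paragraph{Results.}
Fix an integer $h$; all hidden constants may depend on it. Our main result (Theorem~\ref{thm:main}) is an oracle for graphs with no $K_h$ minor that has
\[
O(n)\text{ preprocessing time},\qquad O(\sort(d,n))\text{ update time},\qquad O(\pred(d,n))\text{ query time}.
\]
The number $d$ is arbitrary and need not be known in advance. As in~\cite{BPW}, $\sort(d,n)$ is the time to sort $d$ integers from $[n]$, and $\pred(d,n)$ is the time for a predecessor search among them after $O(\sort(d,n))$ preprocessing. One has $\sort(d,n)=O(d\log\log d)$, or $O(d\sqrt{\log\log d})$ in expectation~\cite{Han,HanThorup}, and $\pred(d,n)=O(\min\{\log\log n,\,1+\log d/\log\log n\})$~\cite{Willard,FW}. The query time cannot be improved in general. With update time $d\log^{O(1)}n$, queries need $\Omega(\log\log n)$ time even on trees~\cite{PT,BPW}.

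The same construction assigns $O(\log n)$-bit labels to the vertices and edges so that a query can be answered from the labels of the two query vertices and of $F$ alone (Theorem~\ref{thm:labels}).

Our next result concerns the larger class of graphs with no subdivision of $K_h$. There we reduce $d$ vertex failures to $O(d)$ edge failures in another graph of linear size (Theorem~\ref{thm:reduction}). Known edge-failure oracles then give $O(n)$ space, $\tilde O(d)$ update time, and $O(\log\log n)$ query time. We do not reach update time $O(\sort(d,n))$ for this class. Doing so would give the same bound for edge failures in arbitrary graphs, which to our knowledge is open.

Finally, a short reduction from a theorem of \Patrascu~\cite{Pat} shows that these bounds are impossible for general graphs, and even for 1-planar graphs (Theorem~\ref{thm:lower}). Hence a class closed under topological minors has a deterministic oracle with $\tilde O(d)$ update time and $O(\log\log n)$ query time if and only if it is not the class of all graphs.

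\paragraph{Prior Work on Connectivity Oracles.}
For edge failures in a graph with $m$ edges, \Patrascu{} and Thorup~\cite{PT} achieve $O(m)$ space, polynomial preprocessing time, $O(d\log^{5/2}n\log\log n)$ update time, and $O(\log\log n)$ query time. A Monte Carlo oracle of Duan and Pettie~\cite{DP20} has the same query time, $O(n\log^2 n)$ space, and expected update time $O(d\log d\log\log n)$.

For vertex failures in general graphs, a line of work that includes~\cite{DP10,DP20,LS} has led to $\tilde O(d^2)$ update time and $O(d)$ query time; the most recent oracle is due to Bhattacharya, Farokhnejad, Saranurak, and Wang~\cite{BFSW}. The update time can also be made independent of $n$~\cite{PSSTV}, for example $O(d^6)$ with $O(d)$ query time~\cite{LLPSW}. We know of no earlier bounds for $K_h$-minor-free graphs that improve on those for general graphs.

\paragraph{Prior Work on Labels and Decompositions.}
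Courcelle and Twigg~\cite{CT} introduced labels that tolerate failures and constructed them for bounded treewidth. Courcelle, Gavoille, Kant\'e, and Twigg~\cite{CGKT} gave $O(\log n)$-bit connectivity labels for planar graphs, a result that Theorem~\ref{thm:labels} extends. In general graphs $O(\log^2 n)$ bits suffice for edge failures~\cite{LPS}, while $d$ vertex failures require $\Omega(d+\log n)$ bits~\cite{PPP}.

We borrow several ideas. Shrinking a graph by contracting a matching or removing redundant low-degree vertices goes back to Bodlaender~\cite{Bod}. Contraction hierarchies of logarithmic depth, with constantly many bits recorded per level, underlie the adjacency labels for graphs of bounded twin-width~\cite{TWW}. Abraham et al.~\cite{ACGP} describe a graph finely near the failures and coarsely far from them. Section~\ref{sec:reduction} follows Duan and Pettie~\cite{DP10,DP20} in postponing high-degree vertices to later rounds and in cutting a tree traversal into $O(d)$ intervals.

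\paragraph{Overview.}
Section~\ref{sec:defs} introduces homogeneous sets, which play the role of connected sets throughout. Section~\ref{sec:hier} builds a hierarchy of such sets and derives the labels. In that hierarchy, $d$ failures split the graph into $O(d\log n)$ sets. Section~\ref{sec:oracle} merges these into $O(d)$ sets and obtains the main oracle. Section~\ref{sec:reduction} treats topological minors, and Section~\ref{sec:lower} proves the lower bound.

\section{Definitions, Notation, and Basic Results}\label{sec:defs}

Graphs are simple and undirected, and $h\ge4$. We use a word RAM with $\Theta(\log n)$-bit words. Our algorithms are deterministic if the sorting and searching routines they call are. In a rooted tree, every node is its own ancestor and descendant. Lowest common ancestors and level ancestors take constant time after linear preprocessing~\cite{HT,BFC}.

For $X\subseteq V$, let $N(X)$ be the set of vertices outside $X$ that have a neighbor in $X$. The \emph{components} of $X$ are those of $G[X]$, and $X$ is \emph{connected} if it has just one. Two disjoint sets are \emph{adjacent} if an edge joins them. For a family $\mathcal C$ of disjoint sets, the \emph{quotient} $G/\mathcal C$ is the graph on $\mathcal C$ with this adjacency relation.

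Call a nonempty set $X$ \emph{homogeneous} if $N(C)=N(X)$ for every component $C$ of $X$. Connected sets are homogeneous. So is any nonempty union of components of a homogeneous set.

\begin{Lem}\label{lem:hom}
Let $X$ and $Y$ be disjoint homogeneous sets.
\begin{enumerate}
\item[(a)] If $X$ and $Y$ are adjacent, then $X\cup Y$ is connected.
\item[(b)] If $N(X)=N(Y)$, then $X$ and $Y$ are nonadjacent and $X\cup Y$ is homogeneous.
\item[(c)] Let $F\subseteq V$, let $\mathcal C$ partition $V\setminus F$ into homogeneous sets, and let $u\in C\in\mathcal C$ and $v\in C'\in\mathcal C$. If $C=C'$ and $C$ is isolated in $G/\mathcal C$, then $u$ and $v$ are connected in $G\setminus F$ iff they lie in one component of $C$. In all other cases, they are connected in $G\setminus F$ iff $C$ and $C'$ are connected in $G/\mathcal C$.
\end{enumerate}
\end{Lem}
\begin{proof}
For (a), take an edge $xy$ with $x\in X$ and $y\in Y$. Every component of $X$ is adjacent to $y$, and every component of $Y$ is adjacent to $x$. For (b), $N(X)=N(Y)$ is disjoint from $Y$, so the components of $X\cup Y$ are those of $X$ and those of $Y$. For (c), part (a) shows that a component of $G/\mathcal C$ with at least two members has a connected union. No edge joins members of different components of $G/\mathcal C$.
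\end{proof}

We also need some standard sparsity bounds; see~\cite{Gaj} for bounds like (b) below. A graph with no $K_h$ minor has no subdivision of $K_h$, so they apply in both of our settings.

\begin{Lem}\label{lem:sparse}
There is an integer $c=c(h)\ge1$ with the following property. Let $G=(V,E)$ contain no subdivision of $K_h$, let $\emptyset\ne S\subseteq V$, and let $\mathcal C$ be a family of disjoint homogeneous subsets of $V\setminus S$. Then
\begin{enumerate}
\item[(a)] $|E|\le c|V|$;
\item[(b)] there are at most $c|S|$ distinct sets $N(C)\cap S$ with $C\in\mathcal C$;
\item[(c)] $\sum_{C\in\mathcal C}|N(C)\cap S|\le c(|S|+|\mathcal C|)$.
\end{enumerate}
\end{Lem}
\begin{proof}
A graph of average degree at least $4k$ has a $k$-connected subgraph~\cite{Mader}. In a $10\ell$-connected graph, any $\ell$ disjoint pairs of vertices can be joined by disjoint paths~\cite{TW}. It follows that in a $5h^2$-connected graph any $h$ vertices are the branch vertices of a subdivision of $K_h$: give each of them $h-1$ neighbors of its own, delete the $h$ vertices, and join the neighbors in pairs. Hence $G$ has average degree below $20h^2$, which proves (a).

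For (b) and (c), replace each $C$ by one of its components. This does not change $N(C)$.

For (c), consider the bipartite graph that joins each $C$ to the vertices of $N(C)\cap S$. If its average degree were at least $20h^2$, it would have a $5h^2$-connected subgraph, and so a subdivision of $K_h$ with all branch vertices in $S$. Each $C$ used in the subdivision has degree two there and can be replaced by a path inside $C$. This would give a subdivision of $K_h$ in $G$.

For (b), start with the edgeless graph $K$ on $S$ and scan $\mathcal C$. If $N(C)\cap S$ contains two vertices not yet adjacent in $K$, join one such pair and call $C$ \emph{used}. Then $G$ contains a subdivision of $K$, so every subgraph of $K$ has average degree below $20h^2$. Thus at most $10h^2|S|$ sets are used. Repeatedly deleting a vertex of minimum degree shows that $K$ has at most $2^{20h^2}|S|$ cliques, counting the empty one. For every unused $C$, the set $N(C)\cap S$ is one of these cliques.
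\end{proof}

In Sections~\ref{sec:hier}--\ref{sec:reduction} we assume that $G$ is connected with at least two vertices, that $F$ is a nonempty set of vertices, and that the query vertices have not failed. To arrange this, subdivide every edge and let the new vertex fail in place of the edge. Then add a vertex adjacent to one vertex of each component and include it in every failure set. (For labels, append its label to all the others.) Neither step creates a minor or a subdivision of $K_h$, and the size stays $O(n)$.

\section{A Hierarchy of Homogeneous Sets}\label{sec:hier}

In this section and the next, $G$ has no $K_h$ minor. A \emph{hierarchy} is a sequence $\mathcal P_0,\dots,\mathcal P_L$ of partitions of $V$, each refining the next, where $\mathcal P_0$ consists of singletons and $\mathcal P_L=\{V\}$. The members of $\mathcal P_i$ are the \emph{nodes} of level $i$; a set that occurs on several levels gives a separate node on each. Inclusion between consecutive levels makes the nodes a rooted tree. The \emph{neighbors} and the \emph{degree} of a node of level $i$ are taken in $G/\mathcal P_i$.

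\begin{Lem}\label{lem:hier}
Let $D=64c^3$. In $O(n)$ time one can compute a hierarchy, together with all its quotients and the list of its connected nodes, such that:
\begin{enumerate}
\item[(H1)] Every node is homogeneous, and the children of a disconnected node are pairwise nonadjacent.
\item[(H2)] A node that is not a singleton has at most $D+1$ children, and it and its children have degree at most $D$.
\item[(H3)] There are $O(\log n)$ levels and $O(n)$ nodes.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that levels $0,\dots,i$ satisfy (H1) and (H2), and that $Q=G/\mathcal P_i$ is a minor of $G$ with $p\ge2$ nodes. Let $S$ be the set of nodes of degree greater than $D/2$. By Lemma~\ref{lem:sparse}(a), $|S|\le4cp/D$. Let $M$ be a maximal matching of $Q\setminus S$. Let $I$ be the set of nodes of degree at most $4c$ whose neighbors all lie in $S$. The sets $S$, $V(M)$, and $I$ are disjoint. Divide $I$ into classes of nodes with the same neighbors, and call a class \emph{large} if it has at least $4c$ members. We obtain $\mathcal P_{i+1}$ by the following disjoint merges.
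\begin{enumerate}
\item Merge the two ends of each edge of $M$.
\item If all neighbors of a large class are singletons, merge its members in pairs, leaving at most one over.
\item Every other large class picks a neighbor $Z$ that is not a singleton. Merge each picked $Z$ with all the classes that picked it.
\end{enumerate}

Merges of the first and third kind give connected sets by Lemma~\ref{lem:hom}(a). In a merge of the second kind, the two nodes have the same neighborhood in $G$, so Lemma~\ref{lem:hom}(b) applies. This proves (H1) and tells us which new nodes are connected. The new quotient arises from $Q$ by contracting edges and by deleting one node from each pair of the second kind. It is therefore again a minor of $G$.

The degree of a node that is not merged cannot increase. A merge of the first or second kind involves two nodes of degree at most $D/2$. In a merge of the third kind, $Z$ has degree at most $D$ by (H2), so it absorbs at most $D$ nodes. Each absorbed class takes at least $4c$ neighbors away from $Z$ and contributes at most $4c-1$ new ones. This proves (H2).

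It remains to count the merges. At least $p/2$ nodes have degree at most $4c$. If such a node is not in $I$, it has a neighbor outside $S$, and by maximality of $M$ it has a neighbor in $V(M)$. At most $D|M|$ nodes have a neighbor in $V(M)$, so $|I|+D|M|\ge p/2$. By Lemma~\ref{lem:sparse}(b), applied to $Q$, there are at most $c|S|$ classes. (If $S$ is empty then so is $I$, since $Q$ is connected.) The classes that are not large thus contain at most $4c^2|S|\le p/4$ nodes. If $s$ is the number of nodes in large classes, then $s+D|M|\ge p/4$. The number of nodes drops by at least $|M|+s/3\ge p/(4D)$. The level sizes decrease geometrically, which proves (H3).

Radix sorting finds the classes and removes parallel edges in $O(p)$ time. The total time is therefore $O(n)$.
\end{proof}

\subsection{Addresses and words}

Number the children of each node, and also its neighbors, starting from $1$. For a node $X$, write $X^q$ for its $q$th neighbor and put $X^0=X$. A node $B$ has \emph{address} $(q;j_1,\dots,j_k)$ \emph{relative to} $X$ if it is reached from $X^q$ by moving to child $j_1$, then to child $j_2$, and so on.

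Let $X$ be a node that is not a singleton. The \emph{type} of $X$ lists, for each child of $X$ in order, the addresses $(q;j)$ of that child's neighbors, in order. By (H2), a type takes $O(1)$ bits.

A \emph{chain} is a downward path $X_0,\dots,X_k$ in the hierarchy, with $k\ge1$, such that $X_{k-1}$ is not a singleton. Its \emph{word} has $k$ symbols. The $i$th symbol consists of the type of $X_{i-1}$ and the number of $X_i$ as a child of $X_{i-1}$. By (H3), a word fits in $O(1)$ machine words. We compute the words of all chains that start at the root in $O(n)$ time, from the top down. The word of any other chain is a suffix of one of these and is available in constant time.

\begin{Lem}\label{lem:word}
The word of a chain $X_0,\dots,X_k$ determines the addresses, relative to $X_0$, of every child $A$ of $X_0,\dots,X_{k-1}$ and of the neighbors of each such $A$.
\end{Lem}
\begin{proof}
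Suppose we know the address of $X_i^q$ for each $q$; this is trivial for $i=0$. The $j$th child $A$ of $X_i$ has the address of $X_i$ followed by $j$. If the type of $X_i$ lists $(q;j')$ for a neighbor of $A$, that neighbor has the address of $X_i^q$ followed by $j'$. Taking $A=X_{i+1}$ continues the induction.
\end{proof}

\begin{Obs}\label{obs:adj}
Let $A$ and $B$ be disjoint nodes with $\lev(A)\le\lev(B)$. They are adjacent iff some neighbor of $A$ is a descendant of $B$. Given addresses relative to a common node, this holds iff the address of $B$ is a prefix of the address of some neighbor of $A$.
\end{Obs}

\subsection{The labels}

For a vertex $v$, let $\lambda(v)$ be the highest node equal to $\{v\}$. None of its proper ancestors is a singleton.

\begin{theorem}\label{thm:labels}
Given an $n$-vertex graph $G$ with no $K_h$ minor, one can assign $O(\log n)$-bit labels to its vertices and edges in $O(n)$ time so that the following holds. For every $F\subseteq V\cup E$ and all $u,v\in V\setminus F$, the labels of $u$, $v$, and the members of $F$ determine whether $u$ and $v$ are connected in $G\setminus F$.
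\end{theorem}
\begin{proof}
The label of a vertex $x$ is the word of the chain from the root to $\lambda(x)$. Let $\mathcal A$ be the set of proper ancestors of the nodes $\lambda(x)$ with $x\in F\cup\{u,v\}$. The nodes that are not in $\mathcal A$ but have their parent in $\mathcal A$ partition $V$ into homogeneous sets, and each such $\lambda(x)$ is one of them. By Lemma~\ref{lem:word} and Observation~\ref{obs:adj}, the labels determine the quotient by this partition. Delete the nodes $\lambda(f)$, $f\in F$, from the quotient. By Lemma~\ref{lem:hom}(c), $u$ and $v$ are connected in $G\setminus F$ iff $\lambda(u)$ and $\lambda(v)$ are connected in what remains.
\end{proof}

The length is optimal, since a graph with $\Omega(n)$ components needs $\Omega(n)$ distinct labels.

\section{Vertex and Edge Failures}\label{sec:oracle}

We now construct a data structure with two operations:
\begin{enumerate}
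\item \texttt{update}$(F)$ replaces the current failure set by $F$, where $|F|=d$;
\item \texttt{connected?}$(u,v)$ reports whether $G\setminus F$ has a path from $u$ to $v$.
\end{enumerate}
The partition in the proof of Theorem~\ref{thm:labels} can have $\Theta(d\log n)$ members, which is too many. We show that the nodes hanging off a chain can be merged into constantly many homogeneous sets, and that adjacency between these sets can be read from tables.

\subsection{Tubes and cells}

A chain $X=X_0,\dots,X_k=Y$ defines a \emph{tube} $(X,Y)$. Its \emph{pieces} are the children of $X_0,\dots,X_{k-1}$ that are not on the chain. A node $X$ of degree at most $D$ also defines a tube $(X,\emptyset)$, which has $k=0$, the empty word, and the single piece $X$. In both cases the pieces partition $X\setminus Y$, and we call $X$ the \emph{top} of the tube.

Consider the components of the quotient of $G$ by the pieces. For each component that contains a piece adjacent to $Y$, the union of its pieces is a \emph{cell}. The pieces of all other components, if there are any, together form one further cell.

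\begin{Lem}\label{lem:cells}
A tube $(X,Y)$ has at most $D+1$ cells, and they are pairwise nonadjacent. Each cell is connected or is a union of components of some node, called its \emph{host}. In particular, cells are homogeneous.
\end{Lem}
\begin{proof}
If $Y=\emptyset$, the only cell is $X$, and it is its own host. Otherwise every piece has level at least $\lev(Y)$. By Observation~\ref{obs:adj}, a piece adjacent to $Y$ contains a neighbor of $Y$, and by (H2) there are at most $D$ neighbors. This bounds the number of cells. Distinct cells are nonadjacent by definition.

A cell adjacent to $Y$ is connected if it has at least two pieces, by Lemma~\ref{lem:hom}(a). If it has one piece, that piece is its host. The further cell has no edge to the rest of $X$, so we take $X$ as its host.
\end{proof}

Let $b=\max\{1,\lfloor\varepsilon\log n\rfloor\}$ for a sufficiently small constant $\varepsilon>0$. A tube is \emph{short} if $k<b$.

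\begin{Lem}\label{lem:tables}
After $O(n)$ preprocessing, the following operations on short tubes $\tau=(X,Y)$ and $\tau'=(X',Y')$ take constant time.
\begin{enumerate}
\item[(a)] Given a descendant $Z$ of a piece of $\tau$, find the cell of $\tau$ that contains $Z$, and either find its host or report that it is connected.
\item[(b)] Given a neighbor $Z$ of $X$ that is a descendant of $X'$ but not of $Y'$, list all pairs $(C,C')$ of a cell of $\tau$ and a cell of $\tau'$ such that $C$ is adjacent to $C'\cap Z$.
\end{enumerate}
\end{Lem}
\begin{proof}
We show that each answer is a function of a short key, and then tabulate these functions.

(a) The case $Y=\emptyset$ is trivial. Otherwise, by Lemma~\ref{lem:word} and Observation~\ref{obs:adj}, the word of $\tau$ determines all adjacencies among the pieces and $Y$. It therefore determines how the pieces are divided into cells, and the addresses of the hosts. We number the cells in the order of their first pieces. The piece above $Z$ is a child of $\lca(Z,Y)$, so a level ancestor query finds it. The key is the word of $\tau$ together with the depth and child number of this piece. The host, if there is one, is this piece or $X$.

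(b) Let $Z=X^q$. The node $Z$ is either a descendant of a piece of $\tau'$ or a node of the chain of $\tau'$ other than $Y'$. An $\lca$ query distinguishes the two cases.

In the first case, (a) gives the only cell $C'$ that meets $Z$. If $Y=\emptyset$, the answer is $(X,C')$. Otherwise a piece of $\tau$ is adjacent to $Z$ iff one of its neighbors has an address beginning with $q$. So $q$ and the word of $\tau$ determine the cells $C$.

In the second case, let $Z=X'_i$. Since $Z$ is not a singleton, $X=Z^{q'}$ for some $q'\le D$. The pieces of $\tau'$ that meet $Z$ are the pieces of the tube $(Z,Y')$, whose word is a suffix of the word of $\tau'$. Let $A$ be a piece of $\tau$ and $B$ a piece of $(Z,Y')$.
\begin{itemize}
\item If $\lev(A)\le\lev(B)$, then $Y\neq\emptyset$, and we apply Observation~\ref{obs:adj} relative to $X$. The word of $\tau$ gives the addresses of the neighbors of $A$. The address of $B$ is $q$ followed by the child numbers on the path from $Z$ to $B$.
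\item If $\lev(A)>\lev(B)$, we apply it relative to $Z$. The word of $(Z,Y')$ gives the addresses of the neighbors of $B$. The address of $A$ is $q'$ followed by the child numbers on the path from $X$ to $A$.
\end{itemize}
Thus the two words and the numbers $i,q,q'$ determine the answer.

Every key has $O(b)$ bits, so for small $\varepsilon$ there are $O(\sqrt n)$ keys. Each entry has constant size and is computed from its key in $\log^{O(1)}n$ time. Keys that do not arise from tubes may receive arbitrary entries.
\end{proof}

\subsection{The data structure}

Preprocessing builds the hierarchy, the words, the tables, and the structures for $\lca$ and level ancestor queries. It also numbers the nodes in preorder and stores with each node its lowest connected ancestor. This takes $O(n)$ time.

\paragraph{\texttt{update}$(F)$:}
Call the nodes $\lambda(f)$, $f\in F$, \emph{failed}. We \emph{mark} the root, the failed nodes, their pairwise lowest common ancestors, and all their ancestors whose level is divisible by $b$. Since $L/b=O(1)$, there are $O(d)$ marked nodes. Every marked node is an ancestor of a failed node, and the marked nodes are closed under $\lca$.

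Let $W$ be a marked node that has not failed. It is not a singleton, so (H2) applies to it. For each unmarked child $X$ of $W$ we form one tube. If $X$ has no marked descendant, the tube is $(X,\emptyset)$. Otherwise $X$ has a unique highest marked descendant $Y$, and the tube is $(X,Y)$. In that case $X_0,\dots,X_{k-1}$ are unmarked proper ancestors of a failed node. They are not singletons and none of their levels is divisible by $b$, so the tube is well defined and short. There are $O(d)$ tubes.

Say that a node \emph{belongs} to the tube $(X,Y)$ if it is a descendant of $X$ but not of $Y$. A node $Z$ belongs to some tube iff it is unmarked and its lowest marked ancestor $W$ has not failed. The tube is then unique: its top is the child of $W$ above $Z$. In particular, the level-$0$ node $\{v\}$ belongs to a tube iff $v\notin F$. By Lemma~\ref{lem:cells}, the cells of all the tubes partition $V\setminus F$ into a family $\mathcal C$ of $O(d)$ homogeneous sets.

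We build a graph $H_F$ on $\mathcal C$ as follows. For each tube $\tau$ and each of the at most $D$ neighbors $Z$ of its top, find the tube $\tau'$ to which $Z$ belongs. If there is one, add the pairs listed by Lemma~\ref{lem:tables}(b) as edges. This adds $O(d)$ edges. Finally, label each cell with its component of $H_F$, and record whether it is isolated.

\begin{Lem}\label{lem:quotient}
$H_F=G/\mathcal C$.
\end{Lem}
\begin{proof}
Every edge we add joins adjacent cells. Conversely, let $uv$ be an edge of $G$ with $u\in C$ and $v\in C'$ for distinct cells $C$ and $C'$. By Lemma~\ref{lem:cells}, they come from distinct tubes $\tau$ and $\tau'$. Let their tops be $X$ and $X'$, and assume that $\lev(X)\le\lev(X')$. Let $Z$ be the node on the level of $X$ that contains $v$. It lies on the path from the level-$0$ node $\{v\}$ to $X'$, so it belongs to $\tau'$. Since $X$ belongs to $\tau$, we have $Z\ne X$. The edge $uv$ shows that $Z$ is a neighbor of $X$ and that $C$ is adjacent to $C'\cap Z$. Hence $(C,C')$ is added when $\tau$ and $Z$ are considered.
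\end{proof}

For the running time, first sort the failed nodes in preorder. Their pairwise lowest common ancestors are those of consecutive failed nodes, and level ancestor queries give the remaining marked nodes. Next sort the endpoints of the preorder intervals of the subtrees rooted at marked nodes. One scan with a stack finds the nearest marked proper ancestor of each marked node, and level ancestor queries then give the tubes. The same scan divides the preorder numbers into $O(d)$ ranges, on each of which the lowest marked ancestor is constant.

We locate the $O(d)$ neighbors $Z$ in these ranges all at once, by sorting and merging. We also build a predecessor structure on the ranges for use by queries. All other work takes $O(d)$ time, so the update takes $O(\sort(d,n))$ time.

\paragraph{\texttt{connected?}$(u,v)$:}
Two predecessor searches find the tubes to which $\{u\}$ and $\{v\}$ belong, and Lemma~\ref{lem:tables}(a) gives their cells $C$ and $C'$. By Lemmas~\ref{lem:hom}(c) and~\ref{lem:quotient}, the component labels of $H_F$ answer the query unless $C=C'$ and $C$ is isolated. In that case the answer is yes if $C$ is reported to be connected. Otherwise we must decide whether $u$ and $v$ lie in one component of the host $A$ of $C$.

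By (H1), the components of a disconnected node are the components of its children. By induction, each component of $A$ is a connected descendant of $A$. So $u$ and $v$ lie in one component of $A$ iff the lowest connected ancestor of $\lca(\{u\},\{v\})$ has level at most $\lev(A)$. This is tested in constant time.

This completes the proof of our main result.

\begin{theorem}\label{thm:main}
For every fixed $h$, an $n$-vertex graph with no $K_h$ minor can be preprocessed in $O(n)$ time and space so that \texttt{update}$(F)$ takes $O(\sort(d,n))$ time for any set $F$ of $d$ vertices and edges, and \texttt{connected?}$(u,v)$ takes $O(\pred(d,n))$ time.
\end{theorem}

\section{Reduction to Edge Failures}\label{sec:reduction}

We now assume only that $G$ contains no subdivision of $K_h$. Contraction does not preserve this property, so the hierarchy is no longer available.

\begin{theorem}\label{thm:reduction}
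Suppose that graphs of maximum degree three have an edge-failure connectivity oracle with preprocessing time $P_e(n)$, space $S_e(n)$, update time $U_e(d,n)$, and query time $Q_e(d,n)$. Then, for every fixed $h$, graphs with no subdivision of $K_h$ have an oracle for vertex and edge failures with preprocessing time $O(n)+P_e(n')$, space $O(n)+S_e(n')$, update time $O(d\log\log n)+U_e(d',n')$, and query time $O(\pred(d,n))+Q_e(d',n')$. Here $n'=O(n)$ and $d'=O(d)$.
\end{theorem}

Substituting the oracles of~\cite{PT} and~\cite{DP20} gives the following.

\begin{Cor}
Graphs with no subdivision of $K_h$ have an oracle for vertex and edge failures with $O(n)$ space, polynomial preprocessing time, $O(d\log^{5/2}n\log\log n)$ update time, and $O(\log\log n)$ query time. They also have a Monte Carlo oracle with $O(n\log^2n)$ space, $O(d\log(2d)\log\log n)$ expected update time, and the same query time.
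\end{Cor}

Section~\ref{sec:tree} constructs a spanning tree, and Section~\ref{sec:paths} uses it to prove Theorem~\ref{thm:reduction}.

\subsection{An analogue of Barnette's theorem}\label{sec:tree}

A spanning tree of bounded degree need not exist. One does exist if sibling subtrees with equal neighborhoods are counted only once. For a rooted tree $T$, let $T_x$ be the set of descendants of $x$.

\begin{Lem}\label{lem:tree}
In $O(n)$ time one can find a rooted spanning tree $T$ of $G$ and divide the children of each vertex into $O(1)$ \emph{groups}, so that $N(T_x)=N(T_y)$ whenever $x$ and $y$ are in the same group. For each group of two or more children, the size of this common neighborhood is found as well.
\end{Lem}
\begin{proof}
We maintain a set $B$ of waiting vertices, initially $V$, and a spanning tree of each component of $G\setminus B$. Some vertices outside $B$ are \emph{sealed}, and these receive no further tree edges. For each component $C$ of $G\setminus B$ and each $w\in N(C)$, we store an edge from $w$ to an unsealed vertex of $C$. Call it the \emph{link} from $w$ to $C$.

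We proceed in rounds until $B$ is empty. Divide the components into classes with equal neighborhoods. Let $J$ consist of $G[B]$ and one new vertex for each class, joined to the neighborhood of that class. Apply Lemma~\ref{lem:sparse} with $S=B$ and one component from each class. There are at most $c|B|$ classes, and $J$ has at most $(c^2+2c)|B|$ edges. Put $\Delta=4(c^2+2c)$, and let $R$ be the set of vertices of $B$ with degree at most $\Delta$ in $J$. Then $|R|\ge|B|/2$. A round has three steps.
\begin{enumerate}
\item For each class with a neighbor in $R$, choose such a neighbor $v$ and choose one member as the \emph{representative}. Attach every other member to $v$ by its link, and seal all its vertices. These members form a \emph{bundle} at $v$.
\item Take a spanning forest of the subgraph of $J$ induced by $R$ and these classes, and add its edges to the tree. An edge between a class and a vertex $w$ is realized by the link from $w$ to the representative.
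\item Remove $R$ from $B$.
\end{enumerate}
The new components of $G\setminus B$ correspond to the trees of the forest in step 2, and each now has a spanning tree. A neighbor of a new component is adjacent to one of its vertices from $R$ or to one of its representatives. In either case we have a link with an unsealed end.

Root the final tree $T$ at a vertex removed in the last round. A member of a bundle at $v$ does not contain the root, and its link is the only tree edge leaving it. It therefore equals $T_x$ for a child $x$ of $v$. Each bundle becomes a group, and every other child becomes a group by itself.

To count the groups at $v$, consider the graph $J$ of the round that removes $v$. Bundles at $v$ arise only in this round, so there are at most $\Delta$ of them. Every tree edge is added in the round in which its later endpoint is removed. Hence any other tree edge at $v$ is either an edge of $G[B]$ in this round or the link to a representative in this round. These edges correspond to distinct edges of $J$ at $v$. Thus $v$ has at most $2\Delta$ groups.

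For the running time, store each class as a list of members with one copy of their neighborhood. The neighborhoods and links of the new components are read from $J$ and have total size $O(|B|)$. After renumbering $B$, we radix sort these neighborhoods together with those of the untouched classes to obtain the next classes. The links of a bundle member are scanned once, when it is sealed, and we charge this to their creation. A round thus costs $O(|B|)$ amortized time, and the total is $O(n)$.
\end{proof}

\subsection{The data structure}\label{sec:paths}

Number the vertices in a preorder of $T$ that visits the children in each group consecutively. Replace each vertex $v$ of $G$ by a path $P_v$ with one vertex $v_w$ for each neighbor $w$, in increasing order of $w$. Replace each edge $vw$ by the edge $v_ww_v$. The resulting graph $G'$ has $O(n)$ vertices and maximum degree at most three. We build the edge-failure oracle on $G'$.

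We also prepare $T$ for $\lca$ and level ancestor queries, and each sorted neighbor list for searches in $O(\log\log n)$ time. This takes linear time: store every $\lceil\log^2n\rceil$th entry in an x-fast trie~\cite{Willard} with deterministic dictionaries~\cite{HMP}, and finish each search by bisection.

\paragraph{\texttt{update}$(F)$:}
Let $\hat F$ consist of the root, the vertices of $F$, and their pairwise lowest common ancestors in $T$. Then $|\hat F|\le2d$. Each $v\in\hat F$ gives rise to \emph{regions} of three kinds.
\begin{enumerate}
\item If $v\notin F$, then $\{v\}$ is a region.
\item Let $x$ be a child of $v$ such that $T_x$ meets $\hat F$, and let $y$ be the highest vertex of $\hat F$ in $T_x$. If $x\ne y$, then $T_x\setminus T_y$ is a region.
\item The other children of $v$ fall into maximal runs of consecutive children from one group. For each run, the union of its subtrees is a region.
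\end{enumerate}
The regions partition $V\setminus F$. Fewer than $|\hat F|$ children are covered by item 2, and each vertex has $O(1)$ groups, so there are $O(d)$ regions. Those of the first two kinds are connected, and those of the third kind are homogeneous by Lemma~\ref{lem:hom}(b). A region of the second kind consists of at most two preorder intervals, and every other region is one interval. These intervals and the singletons of $F$ form a partition $\mathcal I$ of $V$. We compute it, with a predecessor structure, in $O(\sort(d,n))$ time as in Section~\ref{sec:oracle}.

An \emph{incidence} is a pair $(f,I)\in F\times\mathcal I$ such that $f$ has a neighbor in $I$. There are $O(d)$ incidences, by Lemma~\ref{lem:sparse}(c) for the regions and Lemma~\ref{lem:sparse}(a) for $G[F]$. To list those of $f$, find the interval containing its first neighbor, then its first neighbor beyond that interval, and so on. This takes $O(d\log\log n)$ time in all.

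Let $F'$ be the set of edges $f_wf_{w'}$ of the paths $P_f$, $f\in F$, for which $w$ and $w'$ lie in different intervals. The search above finds these edges, and there are $O(d)$ of them. We pass $F'$ to the edge-failure oracle.

Finally, for each region $C$ of the third kind with at least two subtrees, we record whether $N(C)\subseteq F$. This holds iff the number of incidences of its interval equals $|N(C)|$, which is known from Lemma~\ref{lem:tree}.

\begin{Lem}\label{lem:paths}
Vertices $u$ and $v$ in different regions are connected in $G\setminus F$ iff $P_u$ and $P_v$ are connected in $G'\setminus F'$.
\end{Lem}
\begin{proof}
A path in $G\setminus F$ lifts to $G'\setminus F'$, because only paths $P_f$ with $f\in F$ lose edges.

For the converse, consider a component of $P_f\setminus F'$ with $f\in F$. All surviving edges that leave it go to paths $P_w$ with $w$ in a single interval. Suppose this interval is a failed vertex $g$. Then $f_g$ and $g_f$ have both lost all their path edges, and they form a component of $G'\setminus F'$ on their own. In every other case the interval lies within one region.

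A path from $P_u$ to $P_v$ in $G'\setminus F'$ therefore yields a sequence of vertices of $V\setminus F$, from $u$ to $v$, in which consecutive vertices are adjacent or share a region. The regions of $u$ and $v$ are thus connected in the quotient by the regions. They are distinct, so Lemma~\ref{lem:hom}(c) shows that $u$ and $v$ are connected in $G\setminus F$.
\end{proof}

\paragraph{\texttt{connected?}$(u,v)$:}
Find the regions of $u$ and $v$ by predecessor search. If they differ, one query to the edge-failure oracle gives the answer, by Lemma~\ref{lem:paths}. Otherwise let $C$ be their common region. By Lemma~\ref{lem:hom}, $u$ and $v$ are disconnected exactly when $C$ is of the third kind, they lie in different subtrees of its run, and $N(C)\subseteq F$. An $\lca$ query and the recorded bit decide this in constant time. This proves Theorem~\ref{thm:reduction}.

\medskip
The reduction has a converse. Replacing vertices by paths turns edge failures in any graph into edge failures in a graph of maximum degree three, and such a graph has no subdivision of $K_5$. So for $h\ge5$ the problem of this section is equivalent to the edge-failure problem in general graphs, up to the additive terms in Theorem~\ref{thm:reduction}.

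\section{A Lower Bound}\label{sec:lower}

A graph is \emph{1-planar} if it can be drawn in the plane so that each edge is crossed at most once.

\begin{theorem}\label{thm:lower}
In the cell-probe model with $\Theta(\log n)$-bit words, every deterministic vertex-failure connectivity oracle for 1-planar graphs with update time $d\log^{O(1)}n$ has worst-case query time $\Omega(\log n/\log\log n)$, whatever its preprocessing time.
\end{theorem}
\begin{proof}
A butterfly network has a unique path from each source to each sink. \Patrascu~\cite[Theorem~2 and the remark after it]{Pat} proved the following. For every constant $a$ there are butterflies $\Gamma$, with arbitrarily many edges $m$, such that any structure storing a subgraph of $\Gamma$ in $m\log^am$ words of $O(\log m)$ bits needs $\Omega(\log m/\log\log m)$ probes to decide whether a given source--sink path is intact.

Build a graph with a vertex $x_e$ for each edge $e$ of $\Gamma$ and a vertex $r$ adjacent to every $x_e$. For each source $s$ and sink $t$, add a vertex $y_{st}$ adjacent to those $x_e$ for which $e$ is on the $s$--$t$ path. Draw this graph with straight edges in general position, and subdivide each edge between consecutive crossings. The result is 1-planar and has $n=m^{\Theta(1)}$ vertices.

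Given a subgraph of $\Gamma$, let $F$ consist of the vertices $x_e$ for which $e$ is present. Then $y_{st}$ is disconnected from $r$ iff the $s$--$t$ path is intact. The operation \texttt{update}$(F)$ writes $m\log^{O(1)}m$ words. Store them in a dictionary with linear space and constant lookup time~\cite{FKS}. The memory contents before the update depend only on $\Gamma$, so in the cell-probe model they can be built into the query algorithm. The dictionary is now a structure for the subgraph that simulates each probe of the oracle with $O(1)$ probes, and \Patrascu's bound applies to it.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ACGP} I.~Abraham, S.~Chechik, C.~Gavoille, and D.~Peleg. Forbidden-set distance labels for graphs of bounded doubling dimension. \emph{ACM Trans. Algorithms} 12(2), 2016.
\bibitem{Barnette} D.~Barnette. Trees in polyhedral graphs. \emph{Canad. J. Math.} 18, 1966.
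\bibitem{BFC} M.~A. Bender and M.~Farach-Colton. The level ancestor problem simplified. \emph{Theoret. Comput. Sci.} 321, 2004.
\bibitem{BFSW} S.~Bhattacharya, E.~Farokhnejad, T.~Saranurak, and H.~Wang. Connectivity oracles under vertex failures via a simple and fast low-degree Steiner forest decomposition. arXiv:2609.02388, 2026.
\bibitem{Bod} H.~L. Bodlaender. A linear-time algorithm for finding tree-decompositions of small treewidth. \emph{SIAM J. Comput.} 25(6), 1996.
\bibitem{TWW} \'E.~Bonnet, C.~Geniet, E.~J. Kim, S.~Thomass\'e, and R.~Watrigant. Twin-width II: small classes. \emph{SODA}, 2021.
\bibitem{BPW} G.~Borradaile, S.~Pettie, and C.~Wulff-Nilsen. Connectivity oracles for planar graphs. \emph{SWAT}, 2012. arXiv:1204.4159.
\bibitem{CGKT} B.~Courcelle, C.~Gavoille, M.~M. Kant\'e, and A.~Twigg. Optimal labeling for connectivity checking in planar networks with obstacles. Manuscript, 2008. See also \emph{Electron. Notes Discrete Math.} 31:151--155, 2008.
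\bibitem{CT} B.~Courcelle and A.~Twigg. Compact forbidden-set routing. \emph{STACS}, 2007.
\bibitem{DP10} R.~Duan and S.~Pettie. Connectivity oracles for failure prone graphs. \emph{STOC}, 2010.
\bibitem{DP20} R.~Duan and S.~Pettie. Connectivity oracles for graphs subject to vertex failures. \emph{SIAM J. Comput.} 49(6), 2020.
\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM} 31(3), 1984.
\bibitem{FW} M.~L. Fredman and D.~E. Willard. Surpassing the information theoretic bound with fusion trees. \emph{J. Comput. Syst. Sci.} 47(3), 1993.
\bibitem{Gaj} J.~Gajarsk\'y et al. Kernelization using structural parameters on sparse graph classes. \emph{J. Comput. Syst. Sci.} 84, 2017.
\bibitem{HMP} T.~Hagerup, P.~B. Miltersen, and R.~Pagh. Deterministic dictionaries. \emph{J. Algorithms} 41(1), 2001.
\bibitem{Han} Y.~Han. Deterministic sorting in $O(n\log\log n)$ time and linear space. \emph{J. Algorithms} 50(1), 2004.
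\bibitem{HanThorup} Y.~Han and M.~Thorup. Integer sorting in $O(n\sqrt{\log\log n})$ expected time and linear space. \emph{FOCS}, 2002.
\bibitem{HT} D.~Harel and R.~E. Tarjan. Fast algorithms for finding nearest common ancestors. \emph{SIAM J. Comput.} 13(2), 1984.
\bibitem{LLPSW} X.~Li, Y.~Long, D.~Pidugu, T.~Saranurak, and B.~Wang. Connectivity oracle under vertex failures by shortcutting unbreakable decomposition. arXiv:2605.07168, 2026.
\bibitem{LPS} Y.~Long, S.~Pettie, and T.~Saranurak. Deterministic edge-fault-tolerant connectivity labeling schemes with nearly optimal label size. arXiv:2609.09031, 2026.
\bibitem{LS} Y.~Long and T.~Saranurak. Near-optimal deterministic vertex-failure connectivity oracles. \emph{FOCS}, 2022.
\bibitem{Mader} W.~Mader. Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte. \emph{Abh. Math. Sem. Univ. Hamburg} 37, 1972.
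\bibitem{PPP} M.~Parter, A.~Petruschka, and S.~Pettie. Connectivity labeling and routing with multiple vertex failures. \emph{STOC}, 2024.
\bibitem{Pat} M.~\Patrascu. Unifying the landscape of cell-probe lower bounds. \emph{SIAM J. Comput.} 40(3), 2011. Numbering as in arXiv:1010.3783.
\bibitem{PT} M.~\Patrascu{} and M.~Thorup. Planning for fast connectivity updates. \emph{FOCS}, 2007.
\bibitem{PSSTV} M.~Pilipczuk, N.~Schirrmacher, S.~Siebertz, S.~Toru\'nczyk, and A.~Vigny. Algorithms and data structures for first-order logic with connectivity under vertex failures. \emph{ICALP}, 2022.
\bibitem{TW} R.~Thomas and P.~Wollan. An improved linear edge bound for graph linkages. \emph{European J. Combin.} 26, 2005.
\bibitem{Willard} D.~E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. \emph{Inform. Process. Lett.} 17(2), 1983.
\end{thebibliography}

\end{document}
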